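\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[On Dranishnikov's bounds for topological complexity]
{On Dranishnikov's bounds for topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30; Secondary 55R10, 57Q05}

\begin{abstract}
We give short proofs of Dranishnikov's upper bounds on the topological complexity of a twisted product and of a CW complex with a given fundamental group. Each proof comes from one labeling of the simplices of a triangulation. In the second case the labeling gives the stronger inequality
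$$TC(X)\le \tfrac12\,TC(\pi_1(X))+\dim X.$$
\end{abstract}

\maketitle

\section{Introduction}

Farber's {\em topological complexity} $TC(X)$, in its reduced form, is the least $n$ for which $X\times X$ is a union of $n+1$ open sets on each of which one can choose a path from $x$ to $y$ depending continuously on $(x,y)$~\cite{F}. Such a choice over $U\subset X\times X$ is the same thing as a homotopy between the two projections $U\to X$ (compare~\cite{MM}), and we use it in this form. For a discrete group $\pi$ one sets $TC(\pi)=TC(B\pi)$, where $B\pi$ is an aspherical CW complex with fundamental group $\pi$.

Dranishnikov~\cite{Dr1} proved that a twisted product $X$ with base $B$, fiber $F$ and structure group $G$ satisfies
\begin{equation}\label{twisted}
TC(X)\le TC(B)+TC^*_G(F),
\end{equation}
where $TC^*_G$ is his strongly equivariant topological complexity. From this he derived the estimate
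\begin{equation}\label{group}
TC(X)\le TC(\pi)+\dim X
\end{equation}
for a connected CW complex $X$ with $\pi=\pi_1(X)$, which sharpens a theorem of Costa and Farber~\cite{CF}. His argument uses an equivariant version of the Kolmogorov--Ostrand multiple covers, a decomposition of $X\times X$ into $1$-dimensional sets, and lifts of nerves to a covering space.

The simplest earlier proof of~\eqref{group} known to us is due to Farber, Grant, Lupton and Oprea~\cite{FGLO}, who also refined the inequality. They factor the path fibration through a covering of $X\times X$, attach an invariant to each factor, and estimate one of these invariants by the dimension. The two resulting covers of $X\times X$ are then merged, again by the Kolmogorov--Ostrand technique.

Here we prove~\eqref{twisted} and~\eqref{group} with no multiple covers and no auxiliary invariants. Replace $X\times X$ by a fine simplicial complex. An optimal cover of $B\pi\times B\pi$ pulls back to a cover $U_0,\dots,U_n$ of this complex. Let $U_{i(\sigma)}$ be the first of these sets that contains the simplex $\sigma$, and give $\sigma$ the label
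$$\left\lfloor\frac{\dim\sigma+i(\sigma)}{2}\right\rfloor .$$
The barycenters with a given label span a graph, and every component of this graph lies in a single $U_i$. Since maps of a graph are classified by the fundamental group, each label accounts for one motion planner. Counting the labels gives more than~\eqref{group}, namely
\begin{equation}\label{half}
TC(X)\le \left\lfloor\frac{TC(\pi)}{2}\right\rfloor+\dim X .
\end{equation}
This bound is attained for every finite value of $TC(\pi)$, and we have not found it in the literature. Another labeling proves~\eqref{twisted}, without assuming local compactness or properness of the action. The two proofs are independent of each other.

Several ingredients are borrowed. Covering a polyhedron by the stars of barycenters grouped by dimension is a classical device of Lusternik--Schnirelmann theory, and so is grouping sets by the sum of two indices in product inequalities (see~\cite{CLOT}). The use of $1$-dimensional pieces and the two-step homotopy at the end of the proof of Theorem~\ref{bundle} come from~\cite{Dr1}. The inequality~\eqref{half} is an analog of the bound $\cat X\le(\cd(\pi)+\dim X)/2$, which Dranishnikov obtained in~\cite{Dr2} by means of multiple covers. Our contribution is the labeling by $i(\sigma)$ and $\dim\sigma$ together, which takes the place of that technique.

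\section{Preliminaries}

Simplicial complexes may be infinite and carry the weak topology. Simplices are closed. We need two standard facts.

\smallskip
(A) {\em If $X$ is homotopy equivalent to a CW complex of dimension $d\le\infty$, then $X\times X$ is homotopy equivalent to a simplicial complex of dimension $2d$.}
Indeed, every CW complex is homotopy equivalent to a simplicial complex of the same dimension~\cite[Theorem 2C.5]{Ha}. For uncountable complexes one should add that the product topology and the CW topology on a product give the same homotopy type: the identity map between them is a weak equivalence, and both spaces have CW homotopy type~\cite{Mi}.

\smallskip
(B) {\em Given an open cover of a simplicial complex, there is a subdivision in which every simplex lies in a member of the cover}~\cite[Theorem 16.4]{Mu}. For finite complexes this follows from the Lebesgue number lemma.

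\smallskip
Let $\beta K$ be the barycentric subdivision of a simplicial complex $K$. Its vertices are the barycenters $\hat\sigma$ of the simplices of $K$. Its simplices correspond to chains $\sigma_0\subsetneq\dots\subsetneq\sigma_q$, and the simplex of such a chain lies in $\sigma_q$.

\begin{definition}
Suppose that every simplex of $K$ lies in a member of a cover $U_0,\dots,U_n$. The {\em index} of a simplex $\sigma$ with respect to this cover is
$$i(\sigma)=\min\{i\mid\sigma\subset U_i\}.$$
\end{definition}

\begin{prop}\label{index}
{\rm (1)} If $\sigma\subset\tau$, then $i(\sigma)\le i(\tau)$.

{\rm (2)} If $L\subset\beta K$ is a connected subcomplex and $i(\sigma)=i(\tau)$ for every edge $[\hat\sigma,\hat\tau]$ of $L$, then $L$ lies in one of the sets $U_i$.
\end{prop}
\begin{proof}
(1) A set that contains $\tau$ contains $\sigma$.

(2) By connectedness there is an $i$ with $i(\sigma)=i$ for all vertices $\hat\sigma$ of $L$. A simplex $[\hat\sigma_0,\dots,\hat\sigma_q]$ of $L$ lies in $\sigma_q\subset U_i$.
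\end{proof}

\begin{definition}
A {\em labeling} of $K$ is a function $r$ from the set of simplices of $K$ to $\{0,\dots,N\}$. Let $L_k\subset\beta K$ be the subcomplex formed by the chains all of whose members have label $k$. The connected components of $L_0,\dots,L_N$ are called the {\em layers} of $r$.
\end{definition}

\begin{prop}\label{layers}
Let $(a,b):K\to X\times X$ be a homotopy equivalence and let $r$ be a labeling of $K$ by $0,\dots,N$. If $a|_L\simeq b|_L$ for every layer $L$, then $TC(X)\le N$.
\end{prop}
\begin{proof}
Write the points of $\beta K$ in barycentric coordinates, $z=\sum t_\sigma\hat\sigma$. The open sets
$$W_k=\Big\{z\ \Big|\ \sum_{r(\sigma)=k}t_\sigma>0\Big\},\qquad k=0,\dots,N,$$
cover $K$. Discarding the coordinates with $r(\sigma)\ne k$ and normalizing the others defines a retraction $\rho:W_k\to L_k$. The segments $[z,\rho(z)]$ give a homotopy from the identity of $W_k$ to $\rho$. The complex $L_k$ is a topological disjoint union of layers, so $a|_{L_k}\simeq b|_{L_k}$. Therefore
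$$a|_{W_k}\simeq a\rho\simeq b\rho\simeq b|_{W_k}.$$
If $g$ is a homotopy inverse of $(a,b)$, then the two projections $X\times X\to X$ are homotopic to $ag$ and $bg$. Hence they are homotopic to each other on each of the $N+1$ open sets $g^{-1}(W_k)$, and these sets cover $X\times X$.
\end{proof}

\section{Twisted products and the fundamental group}

Let a topological group $G$ act on a space $F$. Following~\cite{Dr1}, we denote by $TC^*_G(F)$ the least $m$ for which $F\times F$ has a cover by $(G\times G)$-invariant open sets $V_0,\dots,V_m$ with maps $\phi_j:V_j\to F^{[0,1]}$ such that $\phi_j(y,y')$ is a path from $y$ to $y'$ and $\phi_j(gy,gy')=g\phi_j(y,y')$ for all $g\in G$.

A {\em twisted product} is the total space of the bundle $p:P\times_GF\to B$ associated with a locally trivial principal $G$-bundle $P\to B$. Its points are the classes $[e,y]=[eg^{-1},gy]$ with $e\in P$ and $y\in F$. The bundles of~\cite{Dr1} have this form, with $P$ a pull-back of $EG\to BG$. Their total spaces are metric ANRs and so have CW homotopy type~\cite[\S5.2]{FP}. Thus the next theorem contains~\cite[Theorem 3.1]{Dr1}.

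\begin{thm}\label{bundle}
If a twisted product $X=P\times_GF$ over $B$ has the homotopy type of a CW complex, then
$$TC(X)\le TC(B)+TC^*_G(F).$$
\end{thm}
\begin{proof}
We may assume that $n=TC(B)$ and $m=TC^*_G(F)$ are finite. Take covers $U_0,\dots,U_n$ of $B\times B$ and $V_0,\dots,V_m$ of $F\times F$ as in the definitions of these numbers, and put
$$O_j=\{([e,y],[e',y'])\in X\times X\mid (y,y')\in V_j\}.$$
The condition does not depend on the representatives, because $V_j$ is $(G\times G)$-invariant. In the charts given by local sections of $P$ over open sets $A,A'\subset B$, the set $O_j$ becomes $A\times A'\times V_j$. So $O_0,\dots,O_m$ is an open cover of $X\times X$, and $p\times p:O_j\to B\times B$ is a locally trivial bundle.

By (A) and (B) there is a homotopy equivalence $(a,b):K\to X\times X$ that takes every simplex into one of the open sets $(p\times p)^{-1}(U_i)\cap O_j$. Let $i(\sigma)$ and $j(\sigma)$ be the indices with respect to the covers $\{(pa,pb)^{-1}(U_i)\}$ and $\{(a,b)^{-1}(O_j)\}$, and consider the labeling
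$$r(\sigma)=i(\sigma)+j(\sigma)\le n+m.$$
If $\sigma\subset\tau$ have the same label, then $i(\sigma)=i(\tau)$ and $j(\sigma)=j(\tau)$, since both indices are monotone. By Proposition~\ref{index}, for every layer $L$ there are $i$ and $j$ with
$$(pa,pb)(L)\subset U_i\qquad\text{and}\qquad(a,b)(L)\subset O_j.$$

The first inclusion gives a homotopy from $(pa,pb)|_L$ to $(pb,pb)|_L$. Locally trivial bundles have the homotopy lifting property for CW complexes~\cite[Proposition 4.48]{Ha}. Lifting to $O_j$, we deform $(a,b)|_L$ to a map $(a',b'):L\to O_j$ with $pa'=pb'$. For $z\in L$ we can then write $a'(z)=[e,y]$ and $b'(z)=[e,y']$ with a common $e$ and with $(y,y')\in V_j$. Set
$$H(z,t)=[e,\phi_j(y,y')(t)].$$
Since $\phi_j$ is equivariant, this does not depend on the choice of $e$. Choosing $e$ by local sections of $P$ shows that $H$ is continuous. Thus $a|_L\simeq a'\simeq b'\simeq b|_L$, and Proposition~\ref{layers} gives $TC(X)\le n+m$.
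\end{proof}

For the second bound we use the homotopy classification of maps of a graph.

\begin{prop}\label{graph}
Let $u:X\to Y$ be a map of path connected spaces that induces an isomorphism of fundamental groups, and let $L$ be a connected complex of dimension at most $1$. If $a,b:L\to X$ satisfy $ua\simeq ub$, then $a\simeq b$.
\end{prop}
\begin{proof}
Up to homotopy $L$ is a wedge of circles. So the free homotopy classes of maps from $L$ to a path connected space $Z$ correspond, naturally in $Z$, to the conjugacy classes of homomorphisms $\pi_1(L)\to\pi_1(Z)$. The map $u$ induces a bijection on the latter.
\end{proof}

\begin{thm}\label{main}
Every connected CW complex $X$ with $\pi_1(X)=\pi$ satisfies
$$TC(X)\le\left\lfloor\frac{TC(\pi)}{2}\right\rfloor+\dim X\le TC(\pi)+\dim X.$$
\end{thm}
\begin{proof}
We may assume that $n=TC(\pi)$ and $d=\dim X$ are finite. Let $u:X\to B\pi$ induce an isomorphism of fundamental groups, and let $U_0,\dots,U_n$ be an open cover of $B\pi\times B\pi$ by sets on which the two projections are homotopic. By (A) and (B) there is a homotopy equivalence $(a,b):K\to X\times X$ with $\dim K=2d$ such that every simplex of $K$ lies in one of the sets $(ua,ub)^{-1}(U_i)$. Let $i(\sigma)$ be the index with respect to this cover, and consider the labeling
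$$r(\sigma)=\left\lfloor\frac{\dim\sigma+i(\sigma)}{2}\right\rfloor\le d+\left\lfloor\frac n2\right\rfloor.$$

If $\sigma\subsetneq\tau$ have the same label, then
$$(\dim\tau-\dim\sigma)+(i(\tau)-i(\sigma))\le1.$$
The first term is positive and the second is nonnegative. Hence
$$\dim\tau=\dim\sigma+1\qquad\text{and}\qquad i(\tau)=i(\sigma).$$
By the first equality no chain of three simplices has a constant label, so every layer $L$ has dimension at most $1$. By the second equality and Proposition~\ref{index}, $(ua,ub)(L)$ lies in some $U_i$, so $ua|_L\simeq ub|_L$. Now Proposition~\ref{graph} gives $a|_L\simeq b|_L$, and Proposition~\ref{layers} gives $TC(X)\le d+\lfloor n/2\rfloor$.
\end{proof}

This finishes the proofs of~\eqref{twisted}, \eqref{group} and~\eqref{half}. We close with two complements. The first shows that~\eqref{half} is sharp.

\begin{example}
Let $X=T^n\vee\mathbb CP^m$ with $m=\lfloor n/2\rfloor$. Then $\dim X=n$ and $TC(\pi_1(X))=TC(T^n)=n$, so Theorem~\ref{main} gives $TC(X)\le n+m$. Let $x_1,\dots,x_n$ be a basis of $H^1(X;\mathbb Q)$, let $y$ generate $H^2(\mathbb CP^m;\mathbb Q)$, and write $\bar x=x\times1-1\times x$. The product of zero-divisors $\bar x_1\cdots\bar x_n\,\bar y^{\,m}$ restricts on $T^n\times\mathbb CP^m\subset X\times X$ to $\pm(x_1\cdots x_n)\times y^m\ne0$. The length of a nonzero product of zero-divisors is a lower bound for $TC$~\cite{F}, so $TC(X)=n+m$. For this space~\eqref{group} gives only $TC(X)\le 2n$.
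\end{example}

The second complement concerns the refinement of~\eqref{group} in~\cite{FGLO}. There $TC^{\mathcal D}(X)$ denotes the least $n$ for which $X\times X$ has an open cover $U_0,\dots,U_n$ such that, for every choice of base point, the image of $\pi_1(U_i)$ in $\pi\times\pi$ lies in a conjugate of the diagonal. That paper shows that $TC^{\mathcal D}(X)\le TC(\pi)$, and that
$$TC(X)\le TC^{\mathcal D}(X)+\left\lfloor\frac{2\dim X}{s+1}\right\rfloor$$
when the universal cover of $X$ is $s$-connected. A change of weights in our labeling recovers this bound and improves it.

\begin{thm}
If the universal cover of a connected CW complex $X$ is $s$-connected, $s\ge1$, then
$$TC(X)\le\left\lfloor\frac{s\,TC^{\mathcal D}(X)+2\dim X}{s+1}\right\rfloor.$$
\end{thm}
\begin{proof}
We may assume that the right-hand side is finite. Choose $u$ and $(a,b)$ as in the proof of Theorem~\ref{main}, but subdivide $K$ and define $i(\sigma)$ using the sets $(a,b)^{-1}(U_i)$, where $\{U_i\}$ is a cover that realizes $TC^{\mathcal D}(X)$. Put
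$$r(\sigma)=\left\lfloor\frac{\dim\sigma+s\,i(\sigma)}{s+1}\right\rfloor.$$
If $\sigma\subsetneq\tau$ have the same label, then $(\dim\tau-\dim\sigma)+s(i(\tau)-i(\sigma))\le s$. This forces $i(\tau)=i(\sigma)$ and $\dim\tau-\dim\sigma\le s$. So every layer $L$ has dimension at most $s$, and $(a,b)(L)$ lies in some $U_i$. It follows that the homomorphisms $\pi_1(L)\to\pi$ induced by $a$ and $b$ are conjugate. Since $B\pi$ is aspherical, $ua|_L\simeq ub|_L$. The map $u$ is an $(s+1)$-equivalence, so it is injective on homotopy classes of maps from complexes of dimension at most $s$~\cite[Corollary 7.6.23]{Sp}. Hence $a|_L\simeq b|_L$, and Proposition~\ref{layers} applies.
\end{proof}

\end{document}
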